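# Universally cell 3-colorable graphs: sharp thresholds, counterexamples, and Π₂ᵖ-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is universally cell 3-colorable if the cells of each of its drawings in the plane can be properly 3-colored. Hertrich, Schröder and Steiner proved that this is equivalent to having a nowhere-zero 3-flow for subcubic graphs and for $K_{3,3}$-minor-free graphs. We prove a common strengthening of these two theorems that is sharp in two respects. We disprove their conjecture on when the equivalence holds. Finally, we settle their complexity question: recognition is $\Pi_2^p$-complete, even for maximum degree four.

## 1. Introduction

Graphs are finite and may have parallel edges. Drawings are as in [1]: edges are curves that pass through no vertex, and there are finitely many intersection points. We use the following short terms.

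- A graph is **universal** if it is universally cell 3-colorable.
- It is **flowable** if it has a nowhere-zero 3-flow.
- It is **exceptional** if it is universal but not flowable.

The graph $G/X$ arises by identifying the vertices of $X$, deleting loops and keeping parallel edges. A *subcontraction* is the result of a sequence of such identifications. The graph $K_{3,n}^+$ is $K_{3,n}$ with an edge added inside the part of size three.

### Previous results

Hertrich, Schröder and Steiner [1] proved the following.

- All flowable graphs and all 4-edge-connected graphs are universal.
- No subcubic graph and no $K_{3,3}$-minor-free graph is exceptional.
- $K_{3,n}^+$ is exceptional for $n\ge4$.
- Deciding universality is NP-complete for planar graphs.

They asked whether universality is in NP in general. They also posed the following conjecture, which would imply Tutte's 3-flow conjecture.

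**Conjecture [1].** Every exceptional graph has a subcontraction isomorphic to $K_{3,n}^+$ for some $n\ge4$.

To my knowledge, these results have not been improved and both problems were open. The graphs $K_{3,n}^+$ also play a role in the study of the density of flow-critical graphs [2, 3].

### New results

A *subcubic expansion* of a simple graph $M$ is obtained by replacing each edge $e=uv$ by a graph $J_e$ that contains $u$ and $v$, and whose other vertices are new and have degree at most 3. The graph $J_e$ need not be planar or connected, and the degrees of $u$ and $v$ are unrestricted.

**Theorem 1.** A subcubic expansion of a $K_{3,3}^+$-minor-free graph is universal if and only if it is flowable.

This covers all $K_{3,3}^+$-minor-free graphs. Taking $M=K_2$, it also covers all graphs with at most two vertices of degree greater than 3.

Call $G$ **critical** if it is not flowable but $G/\{u,v\}$ is flowable for all distinct $u,v$. This is called vertex-3-critical in [1]. We use two constructions.

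A *Tait forest* $F$ is a forest with all degrees in $\{1,3\}$ and no $K_2$ component, together with a proper edge coloring by $1,2,3$. To form $G(F)$, identify all leaves whose edge has color $i$ into a vertex $x_i$, for $i=1,2,3$, and add the edge $x_1x_2$. If $F$ consists of $n$ claws, then $G(F)=K_{3,n}^+$.

To *add a diamond on $u,v$* is to add two adjacent new vertices, each joined to both $u$ and $v$. For a simple graph $R$ with $V(R)\subseteq V(H)$, let $H\diamond R$ be $H$ with a diamond added on the ends of each edge of $R$.

**Theorem 2.**

(a) If at least four components of a Tait forest $F$ are claws, then $G(F)$ is critical and exceptional.

(b) If $H$ is critical, then so is $H\diamond R$. If moreover $R$ is nonplanar, then $H\diamond R$ is exceptional.

(c) The Conjecture is false. It has a counterexample on 9 vertices, and a 3-connected critical counterexample of every order $N\ge10$. Every critical graph is an induced subgraph of a critical counterexample.

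The 9-vertex counterexample is $K_{3,4}^+$ with a diamond added on $x_1,x_2$.

**Theorem 3.** Deciding whether a graph is universal is $\Pi_2^p$-complete. It remains $\Pi_2^p$-hard for simple 3-edge-connected graphs of maximum degree 4 that are not flowable and have no subcontraction $K_{3,n}^+$ with $n\geq4$.

Thus universality is in NP if and only if NP = coNP. The Conjecture predicts that none of the restricted instances in Theorem 3 is universal.

Together these theorems give three exact thresholds.

**Corollary 4.** Both the Conjecture and the equivalence "universal ⇔ flowable":

1. hold for graphs with at most two vertices of degree greater than 3, and fail with three such vertices;
2. hold for all $H$-minor-free graphs, where $H$ is simple and 3-connected, if and only if $H$ is a minor of $K_{3,3}^+$;
3. hold for maximum degree 3, and fail for maximum degree 4.

All our examples have vertices of degree 3, so they do not contradict Tutte's conjecture.

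## 2. Preliminaries

Loops affect neither flowability nor universality, so we disregard them.

The *boundary* of a vertex in an orientation is its outdegree minus its indegree, taken in $\mathbb Z_3$. The boundaries sum to zero. A vertex is *balanced* if its boundary is zero, and an orientation is balanced if every vertex is. A graph is flowable if and only if it has a balanced orientation.

A vertex of degree 1 is never balanced. A balanced vertex of degree 3 is a source or a sink. One of degree 4 has two edges in each direction. One of degree 5 has exactly one *minority edge*, directed oppositely to the other four.

If the two new vertices of a diamond are balanced, then one is a source and the other a sink. **Such a diamond contributes boundary zero at both of its ends.**

The *planarization* of a drawing has an extra vertex at each intersection point. We use the following known facts.

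- **(F1)** A drawing is cell 3-colorable if and only if its planarization is flowable [1, 4].
- **(F2)** Flowable graphs are universal. Both properties are preserved by subcontraction [1].
- **(F3)** To verify universality it suffices to check drawings in which no edge meets itself, two edges share at most one interior point, and no three edges share an interior point [1].
- **(F4)** In every drawing of a subdivision of $K_5$ or $K_{3,3}$, two vertex-disjoint branch paths meet (Hanani–Tutte, see [5]).
- **(F5)** If $u,v$ are joined by two parallel edges, every balanced orientation of $G/\{u,v\}$ extends to one of $G$. Indeed, two parallel edges can carry any value of $\mathbb Z_3$. The same holds if $u$ has degree 2 and $v$ is a neighbor of $u$.

To *pinch* two edges is to subdivide each once and identify the two new vertices. The idea of exploiting a forced crossing in this way comes from [1].

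**Lemma 5.** Let $\{e_1,f_1\},\dots,\{e_k,f_k\}$ be disjoint pairs of edges of $G$ such that each pair shares an interior point in a drawing $\Gamma$. If pinching all these pairs gives a flowable graph, then $\Gamma$ is cell 3-colorable.

*Proof.* Cut $e_j$ and $f_j$ at a common point, and direct all curves according to a balanced orientation of the pinched graph. Every other passage of a curve through an intersection point contributes one incoming and one outgoing segment. So the planarization is balanced, and (F1) applies. ∎

Let $Z=\{\beta\in\mathbb Z_3^3:\beta_1+\beta_2+\beta_3=0\}$. It consists of the three constant vectors and the six permutations of $(0,1,2)$. A nonconstant $\beta\in Z$ has *type $i$* if $\beta_i=0$.

A graph with distinguished vertices $x_1,x_2,x_3$ *realizes* $\beta$ if some orientation has boundary $\beta_i$ at $x_i$ and is balanced elsewhere. Write the parts of $K_{3,n}$ as $\{x_1,x_2,x_3\}$ and $\{b_1,\dots,b_n\}$. One claw realizes $\pm(1,1,1)$, and two or more claws realize every constant vector.

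**Lemma 6 (switch lemma).**

(a) Pinch two disjoint edges of $K_{3,n}$, incident with $x_i$ and $x_{i'}$. If $n=3$, the result realizes every vector of type $i$ or $i'$. If $n=4$, it realizes all of $Z$.

(b) For each $m\in\{1,2,3\}$, there is a drawing of $K_{3,3}$ in a triangle with corners $x_1,x_2,x_3$ whose planarization realizes no vector of type $m$.

*Proof.* (a) By symmetry, pinch $x_1b_1$ and $x_2b_2$ at a new vertex $c$. Make $b_1$ a source and $b_2$ a sink, and direct $x_1\to c\to x_2$. This balances $c$ and contributes $(2,1,0)$.

One further claw gives $(0,2,1)$ or $(1,0,2)$, and reversing all edges gives their negatives. Two further claws give $\pm(2,1,0)$ plus any constant vector, which covers all nonconstant vectors. The constant vectors are realized before pinching, and hence also after it.

(b) Put $x_m$ at $(0,1)$, the other two corners at $(\pm4,-1)$, and $b_1,b_2,b_3$ at $(-1,0),(0,0),(1,0)$. Use straight edges. The edges at $x_m$ are uncrossed, and each crossing has degree 4.

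Suppose $\beta$ is realized and $\beta_m=0$. After reversing all edges if necessary, $x_m$ is a sink. Then all three $b_h$ are sources. Over the integers, outdegree minus indegree is $-3$ at $x_m$, is $3$ at each $b_h$, and is $0$ at each crossing. So it sums to $-6$ over the other two corners. Both are therefore sinks, and $\beta=0$. ∎

## 3. Proof of Theorem 1

A *network* is a graph $J$ with two distinct terminals $u,v$. Its other vertices are *inner*. Let $\tau(J)\subseteq\mathbb Z_3$ be the set of boundaries at $u$ of orientations that balance every inner vertex. In such an orientation the boundary at $v$ is the negative of that at $u$. By reversal, $\tau(J)=-\tau(J)$.

The main new step is that a cubic network can be drawn so that its crossings give no additional freedom.

**Lemma 7.** Let $J$ be a network whose inner vertices have degree 3. Then $J$ has a drawing in a disc, with its terminals on the boundary, whose planarization $J'$ satisfies $\tau(J')\subseteq\tau(J)$.

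*Proof.* Suppose $J-\{u,v\}$ contains an odd cycle. Draw it as a small circle and draw everything else outside that circle. Its vertices cannot alternate between sources and sinks, so $\tau(J')=\emptyset$.

Now suppose $J-\{u,v\}$ is bipartite. Draw the $uv$-edges without crossings. Give each component $C$ of $J-\{u,v\}$, together with its edges to the terminals, a separate lens-shaped region between $u$ and $v$.

Choose a root of $C$, and let $L_i$ be the set of vertices at distance $i$ from it in $C$. Let $E_i$ be the set of edges from $L_i$ to $L_{i+1}\cup\{u,v\}$. As $C$ is bipartite, the sets $E_i$ partition the edges incident with $C$.

Place $L_i$ on a horizontal line at height $i$, with $u$ far to the left and $v$ far to the right. Put a rectangle $R_i$ between heights $i$ and $i+1$. The edges of $E_i$ run from $L_i$ to the bottom of $R_i$ and traverse $R_i$ as straight segments in general position. They leave its top in the following left-to-right order:

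1. the edges to $u$;
2. the edges to $L_{i+1}$, in the order of their ends;
3. the edges to $v$.

No crossings are needed outside the rectangles.

Consider an orientation of $J'$ that is balanced off the terminals. Suppose all vertices of $L_i$ are sources. Then all $|E_i|$ curves point into $R_i$ at its bottom. Each crossing has equal indegree and outdegree, so all $|E_i|$ curves point out of $R_i$ at its top. Every vertex of $L_{i+1}$ receives one of them and is therefore a sink. The same argument applies with sources and sinks exchanged.

The root is a source or a sink. By induction on $i$, the first and last segments of every edge of $J$ point the same way along that edge. This defines an orientation of $J$ with the same boundaries. ∎

The next lemma is a standard consequence of Seymour's splitter theorem.

**Lemma 8.** A connected nonplanar simple graph $M$ with no $K_{3,3}^+$ minor arises from some $S\in\{K_5,K_{3,3}\}$ by replacing each edge $a$ with a connected network $M_a$ whose inner vertices are new.

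*Proof.* Use induction on $|V(M)|$.

Suppose $M$ is 3-connected and is not $K_5$. Then it has a $K_{3,3}$ minor [6]. If this minor is proper, the splitter theorem [7] gives a simple 3-connected minor with ten edges from which $K_{3,3}$ arises by deleting or contracting one edge. A 3-connected graph on seven vertices has at least eleven edges. So this minor is $K_{3,3}^+$, a contradiction. Hence $M=K_{3,3}$.

If $M$ has a cut vertex, write $M=M_1\cup M_2$, where the two sides share only that vertex and $M_1$ is nonplanar. Apply induction to $M_1$, and add $M_2$ to a network containing the cut vertex.

Otherwise $M$ is 2-connected and has a 2-separation $(M_1,M_2)$ on some pair $\{u,v\}$. We may assume that $M_1+uv$ is nonplanar and that the edge $uv$, if present in $M$, belongs to $M_2$. The graph $M_1+uv$ is a minor of $M$. Apply induction to it, and substitute the connected graph $M_2$ for $uv$. ∎

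*Proof of Theorem 1.* By (F2), it suffices to rule out exceptional graphs. Let $G$ be an exceptional graph with the fewest vertices among subcubic expansions of $K_{3,3}^+$-minor-free graphs, and let $M$ be its base graph. By adding bridges whose networks are edgeless, we may assume that $M$ is connected.

No inner vertex has degree 1, by (F1). None has degree 0 or 2, by minimality, (F2) and (F5). So Lemma 7 applies to each $J_e$.

Suppose $M$ is planar. Replace the edges of a plane embedding by thin discs containing the drawings from Lemma 7. Since $G$ is universal, the resulting planarization has a balanced orientation. Each value it induces in $\tau(J'_e)$ also lies in $\tau(J_e)$. Hence $G$ is flowable, a contradiction.

So $M$ is nonplanar. The rest of the argument adapts the treatment of $K_5$ in [1]. Take $S$ and the networks $M_a$ from Lemma 8. Let $G_a$ be the union of the $J_e$ with $e\in E(M_a)$, viewed as a network whose terminals are the ends of $a$.

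For every $e\in E(M)$, the graph $G/V(J_e)$ is a smaller universal subcubic expansion of the simplification of $M/e$. It is therefore flowable. By (F2), every $G/V(G_a)$ is flowable. This has two consequences.

- $\tau(G_a)\neq\emptyset$, as we see by restricting a balanced orientation of $G/V(G_{a'})$ for some $a'\ne a$.
- $\tau(G_a)\ne\mathbb Z_3$, since otherwise a balanced orientation of $G/V(G_a)$ would extend to $G$.

Thus $\tau(G_a)$ is $\{0\}$ or $\{1,-1\}$. Let $H$ be the spanning subgraph of $S$ formed by the edges of the second kind. Each $G_a$ has the same possible terminal boundaries as a single edge if $a\in E(H)$, and as a nonedge otherwise. Hence $H$ is not flowable, while $H/\{u,v\}$ is flowable for every $uv\in E(S)$.

If a vertex $w$ had degree 0 in $H$, identifying it with a neighbor in $S$ would show that $H$ is flowable. Degree 2 is excluded in the same way by (F5). If $w$ had degree 1, identifying the ends of an edge of $S$ that avoids $w$ would leave a nonflowable graph.

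So $H$ has minimum degree at least 3. It is therefore one of four graphs, and each is flowable:

- $K_{3,3}$: direct all edges from one part to the other.
- $K_5$: it is Eulerian.
- $K_5-e$: it is the edge-disjoint union of $K_{3,2}$ and a triangle.
- The wheel with four spokes: alternate sources and sinks on the rim.

This contradiction proves the theorem. ∎

## 4. Proof of Theorem 2

### Part (a)

Regard the colors as elements of $\mathbb Z_3$. Given an orientation of the edges of $F$, let $\mu(y)$ be the sum of the colors of the edges leaving $y$, minus the sum of the colors of those entering $y$. This is defined on $G(F)$ and its subcontractions, and $\sum_y\mu(y)=0$.

At a source or sink of degree 3 in $F$ we have $\mu=\pm(1+2+3)=0$. If the edges of $F$ contribute boundary $\beta_i$ at $x_i$, then in $G(F)$
$$\mu(x_1)+\mu(x_2)+\mu(x_3)=\beta_1+2\beta_2+3\beta_3=\beta_1-\beta_2 .$$

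**$G(F)$ is not flowable.** If all cubic vertices of $F$ are balanced, then $\beta_1=\beta_2$. The edge $x_1x_2$ then makes the boundaries at $x_1$ and $x_2$ different.

**$G(F)$ is universal.** Four of the claws form a $K_{3,4}$. In any drawing, two disjoint edges of it meet, by (F4). Orient each other tree from one side of its bipartition to the other, and orient $x_1x_2$ arbitrarily. These edges contribute a vector of $Z$. By Lemma 6(a), the pinched $K_{3,4}$ can cancel this vector. Now apply Lemma 5.

**$G(F)$ is critical.** Let $G'=G(F)/\{w,w'\}$.

First suppose $w,w'\in\{x_1,x_2,x_3\}$. Contracting the parallel pairs in two claws creates a parallel pair to the third $x_i$, which we also contract. The result is a subcontraction of $G(F)/\{x_1,x_2,x_3\}$. That graph is flowable, by the bipartite orientation of $F$. So $G'$ is flowable by (F5).

Otherwise we may assume that $w$ is a cubic vertex of $F$. It suffices to orient the edges of $F$ so that all vertices of $G'$ other than $x_1,x_2,x_3$ are balanced and the boundary $\beta$ on these three vertices has $\beta_1\ne\beta_2$. Indeed, one of the two directions of $x_1x_2$ then makes the boundary constant. Reorienting two claws whose centers are not $w$ or $w'$ makes it zero.

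Split $w$ into three leaves of $F$, and do the same with $w'$ if it is a cubic vertex of $F$. Each resulting tree has two opposite orientations in which all vertices are sources or sinks. So we may prescribe the directions of the edge-ends at the split vertices freely, with one exception. If $w$ and $w'$ are cubic vertices of the same tree, the two ends of the path between them are *tied*: either they must agree (both in or both out), or they must disagree.

- *Suppose $w'=x_i$.* For $h=0,1,2$, let $\varepsilon_h=1$ if the edge of color $i+h$ leaves $w$, and $\varepsilon_h=-1$ otherwise. The identified vertex has $\mu=i\beta_i+\varepsilon_1+2\varepsilon_2$. Hence $\beta_1-\beta_2+\varepsilon_1-\varepsilon_2=0$. Choose $\varepsilon_1\neq\varepsilon_2$.

- *Suppose $w'$ is a cubic vertex of $F$.* Order the colors as $a,b,c$. At the identified vertex, direct both ends of color $a$ out, both ends of color $b$ in, and one end of color $c$ each way. Any two of the six ends agree in some such pattern and disagree in another, so a tie can be respected. The identified vertex is balanced and has $\mu=2(a-b)\ne0$. Hence $\beta_1\ne\beta_2$.

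This proves (a).

**Remark 9.** The same proof shows that $K_{3,3}^+$ is critical. Two spare claws are unavailable only when two claw centers are identified. In that case the new vertex has a parallel pair to each $x_i$, so (F5) applies as in the first case.

### Part (b)

For distinct $u,w\in V(H)$, lift a balanced orientation of $H/\{u,w\}$ to $H$. The lift is not balanced, since $H$ is not flowable. After reversal if necessary, we obtain an orientation $D_{u,w}$ of $H$ with boundary $1$ at $u$, $-1$ at $w$, and $0$ elsewhere.

For criticality it suffices to add a single diamond, with ends $u,v$ and new vertices $s,t$. This operation is a case of the gluing used for edge-critical graphs in [3]. The new graph is not flowable, because the diamond contributes zero at its ends. There are three kinds of identification.

- *Two vertices of $H$.* The result is flowable by the criticality of $H$.
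- *The vertices $s$ and $t$.* By (F5), this case reduces to $H/\{u,v\}$.
- *A new vertex, say $s$, and $w\in V(H)$.* By symmetry assume $w\ne u$. Make $t$ a sink and direct $u\to s\to v$. The diamond contributes $2$ at $u$, $1$ at $s$, and $0$ elsewhere. After the identification, $D_{u,w}$ cancels this.

Now let $R$ be nonplanar. Choosing one path $usv$ in each diamond gives a subdivision of $R$. By Kuratowski's theorem and (F4), every drawing of $H\diamond R$ has two disjoint edges $us$ and $u's'$ of this subdivision that meet. Here $u\neq u'$ lie in $H$, and $s,s'$ lie in different diamonds.

Pinch these edges at $c$ and direct $u\to c\to u'$. In the first diamond make $s$ a source and $t$ a sink. In the second make $s'$ a sink and $t'$ a source. The two diamonds together contribute $2$ at $u$, $-2$ at $u'$, and $0$ elsewhere. Use $D_{u,u'}$ on $H$ and balance the other diamonds. The result is balanced, so Lemma 5 shows that $H\diamond R$ is universal.

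### Part (c)

All proper subcontractions of a critical graph are flowable. For $n\ge4$, the graph $K_{3,n}^+$ is not flowable and has no two adjacent cubic vertices. Hence every critical exceptional graph with two adjacent cubic vertices is a counterexample.

Four claws and a tree with two cubic vertices give the 9-vertex example.

For $N\ge10$, take four claws and a tree with $N-7$ cubic vertices that has leaves of all three colors. The tree with three cubic vertices has this property. Larger ones arise by turning a leaf of a repeated color into a cubic vertex.

At a cubic vertex of this tree, consider the sets of leaf colors in the three branches. A branch that is not a single edge has at least two colors. Single-edge branches have different colors, and all three colors occur overall. By Hall's theorem, the vertex has three internally disjoint paths to $x_1,x_2,x_3$. Since $K_{3,4}$ is 3-connected, so is $G(F)$.

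Finally, given any critical graph, add diamonds until it has at least five vertices, and then apply (b) with $R=K_5$. ∎

## 5. Proof of Theorem 3

### 5.1 Membership

Choose a set of pairs of edges of $G$, and for each edge an ordering of the pairs containing it. Subdividing and identifying accordingly gives a graph $G'$ of polynomial size.

If $G'$ is planar, any plane embedding of it is a drawing of $G$ with planarization $G'$. Conversely, every drawing described in (F3) arises in this way. So $G$ is universal if and only if, for every such choice, $G'$ is nonplanar or has a balanced orientation. This is a $\Pi_2^p$ condition.

### 5.2 A planar encoding

We reduce from the $\Pi_2^p$-complete problem [8] of deciding whether
$$\Phi=\forall\xi_1\dots\xi_k\ \exists\eta_1\dots\eta_l\ \varphi$$
is true, where $\varphi$ is in 3-CNF and $k\ge1$. Encode an assignment of the $\xi_j$ by $t\in\{1,2\}^k$, with 1 meaning true. Call $t$ *extendable* if it extends to a satisfying assignment of $\varphi$.

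Suppose a plane graph $P$ has edge-disjoint facial triangles $\Delta_j=y_{j1}y_{j2}y_{j3}$ for $1\le j\le k$. Let $P^-$ be $P$ without the edges of these triangles. Call $(\beta^1,\dots,\beta^k)\in Z^k$ *feasible* if some orientation of $P^-$ becomes balanced when each $\beta^j_i$ is added to the boundary at $y_{ji}$.

**Lemma 10.** In polynomial time one can construct a connected loopless plane graph $P$ with such triangles so that:

1. in every feasible tuple, each $\beta^j$ has type 1 or 2;
2. there is a feasible tuple with types $t$ if and only if $t$ is extendable.

*Proof.* The standard reduction from 3-SAT to 3-coloring [9] gives a connected graph with adjacent vertices $\top,\bot$ and a vertex for each variable. In each proper 3-coloring, every variable has the color of $\top$ or of $\bot$. The assignments arising in this way are exactly the satisfying ones.

For each $j$, add a vertex $\sigma_j$ adjacent to $\bot,\top,\xi_j$. Draw the graph with straight edges in general position.

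Replace each crossing by the crossover gadget of [9]. This is a connected plane graph with four terminals on its outer face, such that a 3-coloring of the terminals extends exactly when opposite terminals agree. Each edge becomes a chain of gadgets that copies the color of one end, followed by an ordinary edge to the other end. For an edge at $\sigma_j$, put the ordinary edge at $\sigma_j$. Finally, double every edge that is not incident with any $\sigma_j$.

Call the resulting plane graph $Q^+$, and let $Q=Q^+-\{\sigma_1,\dots,\sigma_k\}$. Then $Q$ is connected and $Q^+$ is bridgeless. The proper 3-colorings of $Q$ still encode exactly the satisfying assignments. In each of them, the neighbors $u_{j1},u_{j2},u_{j3}$ of $\sigma_j$ have the colors of $\bot,\top,\xi_j$, respectively.

Let $P$ be the dual of $Q^+$. The three edges at $\sigma_j$ form a minimal cut, so their duals form a facial triangle $\Delta_j$. Let $y_{ji}$ be the corner opposite the dual of $\sigma_ju_{ji}$.

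By planar duality [4], the $\mathbb Z_3$-flows on $P$, with zeros allowed, are exactly the color differences across edges of maps $c:V(Q^+)\to\mathbb Z_3$. Such a flow is nowhere zero on $P^-$ exactly when $c$ is proper on $Q$. Its restriction to $\Delta_j$ has boundary
$$\pm\bigl(c(u_{j2})-c(u_{j3}),\ c(u_{j3})-c(u_{j1}),\ c(u_{j1})-c(u_{j2})\bigr).$$
Every vector of $Z$ is the boundary of some $\mathbb Z_3$-weighting of a triangle. So the feasible tuples are exactly those obtained in this way from proper colorings of $Q$. The displayed vector has type 1 if $\xi_j$ is true and type 2 if it is false. ∎

### 5.3 The construction

We build four graphs. Each is a subcontraction of the next.

**The graph $G_0$.** Start with $P^-$. Add two diamonds on the ends of every edge of $P$, including the deleted triangle edges. For each $j$, add vertices $b_{j1},b_{j2},b_{j3}$, each adjacent to $y_{j1},y_{j2},y_{j3}$.

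**The graph $G_1$.** For each $j$ and $i$, move the three edges $y_{ji}b_{jh}$ from $y_{ji}$ to a new vertex $x_{ji}$. Join $x_{ji}$ to $y_{ji}$ by two parallel edges, called *links*.

**The graph $G_2$.** Replace each vertex of $P$, of degree $d$ in $G_1$, by a cycle of length $d$ with all edges doubled. Attach one old edge to each cycle vertex. All degrees are now 3 or 5.

**The graph $G_3$.** Let $W$ consist of a path $pqr$ and a vertex $z$ adjacent to $p,q,r$. Replace each vertex of degree 5 by a copy of $W$, attaching its five edges as follows.

- At a cycle vertex, attach one edge of each parallel pair to $p$ and the other to $r$. Attach the fifth edge to $q$.
- At $x_{ji}$, attach the edges from $b_{j1},b_{j2},b_{j3}$ to $p,q,r$, respectively. Attach one link to $p$ and the other to $r$.

The graph $G_3$ is simple, has all degrees in $\{3,4\}$, and is computable in polynomial time.

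In a balanced orientation of $G_0$, each diamond would contribute zero and each $K_{3,3}$ a constant vector. This contradicts Lemma 10(1). So $G_0$ is not flowable, and by (F2) neither is $G_3$.

We show that $G_3$ is universal if and only if $\Phi$ is true.

### 5.4 If $\Phi$ is false, then $G_3$ is not universal

Let $t$ be nonextendable. Embed $P$ so that no $\Delta_j$ bounds the outer face. Draw the diamonds without crossings, alongside their edges of $P$ and outside the triangles. Inside $\Delta_j$, use the drawing from Lemma 6(b) with $m=3-t_j$. Erasing the triangle edges gives a drawing of $G_0$.

A balanced orientation of its planarization would give a feasible tuple in which no $\beta^j$ has type $3-t_j$. By Lemma 10(1), this tuple would have types $t$, contradicting Lemma 10(2). So $G_0$ is not universal, and by (F2) neither is $G_3$.

### 5.5 If $\Phi$ is true, then $G_3$ is universal

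Fix any drawing of $G_3$. For each $j$, take the paths
$$q\,p\,b_{j1},\qquad q\,b_{j2},\qquad q\,r\,b_{j3}$$
from each of the copies of $W$ that replace $x_{j1},x_{j2},x_{j3}$. These nine paths form a subdivision of $K_{3,3}$.

By (F4), two edges $e_j,f_j$ on disjoint branch paths meet. These paths correspond to disjoint edges $\bar e_j,\bar f_j$ of the $j$-th $K_{3,3}$ in $G_1$. Let $G_3^\times$ arise by pinching all pairs $\{e_j,f_j\}$, and let $G_1^\times$ arise by pinching all pairs $\{\bar e_j,\bar f_j\}$. By Lemma 5, it suffices to show that $G_3^\times$ is flowable.

**A balanced orientation of $G_1^\times$.** Choose $t_j\in\{1,2\}$ so that $x_{jt_j}$ is an end of $\bar e_j$ or $\bar f_j$. Since $\Phi$ is true, some feasible tuple $(\beta^j)$ has types $t$. Orient $P^-$ accordingly and balance the diamonds.

By Lemma 6(a), we can realize $\beta^j$ in the $j$-th pinched $K_{3,3}$. Orient the links so that each $x_{ji}$ is balanced. They then contribute $\beta^j_i$ at $y_{ji}$, so the whole orientation is balanced.

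**Adjusting the links.** Call a copy of $W$ *hit* if its edge $pq$ or $qr$ is one of the edges $e_j,f_j$. No copy is hit twice, since the two chosen branch paths are disjoint.

If the copy at $x_{ji}$ is hit in $pq$, we make sure that the link assigned to $p$ is not the minority edge at $x_{ji}$. If it is, we exchange the directions of the two links. They are parallel in $G_1^\times$, so no boundary changes. For a hit in $qr$, we do the same with $r$.

Now extend the orientation over the doubled cycles by (F5). It remains to extend it over each copy of $W$. By symmetry under reversal, assume that the replaced vertex has four outgoing edges and one incoming edge. Make $z$ a source.

**A copy that is not hit.** Direct $q\to p$ if both external edges at $p$ point out, and $p\to q$ otherwise. Treat $r$ in the same way. Then $p,r,z$ are balanced. So is $q$, because the total boundary on $W$ is zero.

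**A copy hit in $pq$.** Let it replace $x_{ji}$, and let $c$ be the pinch vertex. Direct the path $b_{j1}\,p\,c$ like the edge $b_{j1}c$ of $G_1^\times$, and direct $qc$ like $x_{ji}c$. The boundaries at $b_{j1}$ and $c$ are unchanged. The link at $p$ points out, so $p$ is balanced.

Consider the two edges $qc,qb_{j2}$ at $q$ and the two external edges at $r$. Exactly one of these four points in. Direct $qr$ away from the vertex that this edge enters. Both $q$ and $r$ are then balanced. A hit in $qr$ is symmetric.

Thus $G_3^\times$ is flowable, and $G_3$ is universal.

### 5.6 The remaining restrictions

Write $d(Y)$ for the number of edges with exactly one end in $Y$.

**Small cuts in $G_2$.** A cut of size at most 3 cannot split a doubled cycle. The cycles of adjacent vertices of $P$ are joined by four edge-disjoint paths through two diamonds. As $P$ is connected, all cycles lie on the same side of the cut.

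Each $x_{ji}$ has four edge-disjoint paths to the cycles. Two are its links. The other two pass through $b_{j1}$ and $b_{j2}$ to some $x_{ji'}$ and continue along the links there. So all vertices of degree 5 lie on the same side.

Each cubic vertex has three distinct neighbors, at most one of which is cubic. Hence $d(Y)\ge2|Y|$ for every set $Y$ of cubic vertices. We conclude:

$(*)$ *If $Y\subseteq V(G_2)$ misses a vertex of degree 5 and $d(Y)\le3$, then $Y$ is empty or a single cubic vertex.*

**Small cuts in $G_3$.** We claim that every cut of size at most 3 with nonempty sides has a single cubic vertex as one side.

Since $W$ is 2-edge-connected, at most one copy of $W$ is split. If none is split, apply $(*)$.

Otherwise, let $Y$ be the side containing at most one of $p,q,r$ in the split copy, and put $A=Y\cap V(W)$. Let $a$ count the edges between $A$ and the rest of this copy, and let $b$ count the external edges at $A$. Up to symmetry, the possibilities are:

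| $A$ | $\{z\}$ | $\{p\}$ | $\{q\}$ | $\{p,z\}$ | $\{q,z\}$ |
|---|---|---|---|---|---|
| $(a,b)$ | $(3,0)$ | $(2,2)$ | $(3,1)$ | $(3,2)$ | $(4,1)$ |

In every case $d(Y\setminus A)\le d(Y)-a+b\le3$. By $(*)$, the set $Y\setminus A$ is empty or a single cubic vertex. Such a vertex has at most one edge to the split copy, which would give $d(Y)\ge a+2\ge4$. So $Y=A$, and $a+b\le3$ forces $Y=\{z\}$.

This proves the claim. In particular, $G_3$ is 3-edge-connected.

**No subcontraction $K_{3,n}^+$.** Suppose $G_3$ has one with $n\ge4$. By the claim, the $n$ vertices of its large part come from single cubic vertices of $G_3$. These form an independent set $B$. Deleting the large part disconnects $K_{3,n}^+$, so $G_3-B$ is disconnected.

However, every path $pqr$ survives in $G_3-B$, so each expanded doubled cycle stays connected. Each diamond keeps at least one of its two adjacent cubic vertices, so all these cycles lie in one component. The paths $pqr$ replacing the $x_{ji}$ attach to this component through their links. Every remaining cubic vertex has a neighbor of degree 4. Hence $G_3-B$ is connected, a contradiction.

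This completes the proof of Theorem 3. ∎

## 6. Proof of Corollary 4

All the positive statements follow from Theorem 1.

For (1), the 9-vertex counterexample has exactly three vertices of degree greater than 3.

For (2), let $R$ be the spanning $K_{3,3}$ of $K_{3,3}^+$. By Remark 9 and Theorem 2(b), the graph $K_{3,3}^+\diamond R$ is critical and exceptional. It has adjacent cubic vertices, so it is a counterexample to the Conjecture. It arises from $K_{3,3}^+$ by gluing on nine copies of $K_4$ along edges. Each of its simple 3-connected minors is therefore a minor of $K_{3,3}^+$ or of $K_4$, and $K_4$ is itself a minor of $K_{3,3}^+$. So this graph is $H$-minor-free for every simple 3-connected $H$ that is not a minor of $K_{3,3}^+$.

For (3), take the graph $G_3$ of any true formula $\Phi$. ∎
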